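\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mac}[1]{^{\langle #1\rangle}}

\begin{document}

\title{On the lengths of fibres of general projections\\ via Gorenstein subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fibre of a general projection of a smooth complex $n$-fold to $\PP^{n+c}$ is expected to have length at most $n/c+1$. Mather proved this in his nice dimensions, roughly for $n\leq 6c+8$, and Lazarsfeld showed that it fails for large $n$. For every $c\geq 2$ we determine the first dimension in which the bound fails: it is $\max\{6c+36,\,10c-8\}$. For $c=1$ we prove the bound for $n\leq 29$.

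The main step estimates the codimension of the locus of map germs of given length by counting their Gorenstein subschemes. As a consequence, the loci of $\ell$-fold points of a general projection have at most the expected dimension for $\ell\leq 10$, whatever $n$ and $c$ are.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subset\PP^N$ be a smooth complex projective variety of dimension $n$ and let $\pi\colon X\to\PP^{n+c}$, $c\geq1$, be a general linear projection. Each additional point in a fibre should impose $c$ conditions, so one expects that
\begin{equation}\label{eq:mather}
\operatorname{length}\pi^{-1}(y)\leq n/c+1\qquad\text{for all }y\in\PP^{n+c}.
\end{equation}
For curves and surfaces this is classical. Bounds of this kind are the input of the projection method for Castelnuovo--Mumford regularity, see~\cite{Kwak}.

Mather~\cite{MatherVI,Mather} proved~\eqref{eq:mather} in the \emph{nice dimensions}, where the singularities of $\pi$ can be listed. These are $n\leq 6c+8$ for $c\leq3$ and $n\leq 6c+7$ for $c\geq4$. Lazarsfeld~\cite[Proposition~7.2.17]{Laz} observed that points of large corank force much longer fibres. For $c=1$ his construction violates~\eqref{eq:mather} at $n=56$.

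Beyond the nice dimensions, \eqref{eq:mather} is known for special projections or special fibres. Gruson and Peskine~\cite{GP} treat projections from a point and Ran~\cite{Ran} treats fibres of embedding dimension at most two. Beheshti and Eisenbud~\cite{BE,BE2} bound by $n/c+1$ a different invariant, which equals the length for instance for local complete intersections. To our knowledge, the dimension in which~\eqref{eq:mather} first fails was not known for any $c$. Put
\[
\nu(c):=\max\{6c+36,\ 10c-8\}\quad\text{for }c\geq 2,\qquad \nu(1):=30.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $n<\nu(c)$, then~\eqref{eq:mather} holds for every smooth $X$ of dimension $n$.
\item If $c\geq2$ and $n=\nu(c)$, then~\eqref{eq:mather} fails for the third Veronese embedding of $\PP^n$.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{l c c c c c}
 & $c=1$ & $c=2$ & $c=3$ & $4\leq c\leq 11$ & $c\geq 11$\\
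\toprule
nice dimensions, $n\leq$ & $14$ & $20$ & $26$ & $6c+7$ & $6c+7$\\
Theorem~\ref{thm:main}, $n\leq$ & $29$ & $47$ & $53$ & $6c+35$ & $10c-9$\\
optimal? & ? & yes & yes & yes & yes
\end{tabular}
\end{center}
We do not settle the case $c=1$, where the first failure lies between $30$ and $56$.

The first part of the theorem is a case of a statement valid in all dimensions. Let $M_\ell\subset\PP^{n+c}$ be the locus over which the fibre of $\pi$ has length at least $\ell$. A negative bound on its dimension means that it is empty.

\begin{theorem}\label{thm:loci}
We have $\dim M_\ell\leq n-\min\{(\ell-1)c,\ \nu(c)\}$. In particular, for $\ell\leq10$ the inequality $\dim M_\ell\leq n-(\ell-1)c$ holds for all $n$ and $c$.
\end{theorem}

By Example~\ref{ex:sharp}, the number $10$ cannot be increased. Theorem~\ref{thm:loci} follows from a local result. In the space of jets of germs $f\colon(\CC^n,0)\to(\CC^{n+c},0)$, let $\Sigma_\ell$ be the locus where $\CC[[x_1,\ldots,x_n]]/(f)$ has length at least $\ell$. Let $\sigma(\ell)$ be its codimension.

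\begin{theorem}\label{thm:jets}
For all $n$, $c\geq 1$ and $\ell\geq 1$ we have $\sigma(\ell)\geq\min\{(\ell-1)c,\ \nu(c)\}$.
\end{theorem}

\subsection{Proof ideas}

Theorem~\ref{thm:jets} involves algebras of length up to $25$, which have many moduli and are not classified. We avoid classification as follows.
\begin{enumerate}
\item We reduce to jets in \S\ref{sec:projections}. The arguments of Mather and of Beheshti and Eisenbud control those spaces of deformations which are modules over the ring of the fibre. We obtain such a module by substituting functions on the source for the parameters of a family.
\item We count pairs $(f,F)$, where $F$ lies in the inverse system of $f$. For a given $f$ there are $\ell$ parameters for $F$. For a given $F$ the conditions on $f$ are linear. Thus we need to bound families of single polynomials, that is, of Gorenstein algebras.
\item We bound these families by their tangent spaces, and the tangent spaces by their Borel-fixed limits, in \S\ref{sec:gorenstein}.
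\item The outcome is one inequality, Proposition~\ref{prop:main}. We evaluate it separately for each embedding dimension in \S\ref{sec:codim}.
\end{enumerate}
The passage to Gorenstein subschemes comes from the theory of secant varieties~\cite{BB}. Jelisiejew and Keneshlou~\cite{JK} combine a reduction to small socle with tangent space estimates at Borel-fixed points in order to bound loci in punctual Hilbert schemes. We use both techniques. The ranks in \S\ref{sec:gorenstein} encode Iarrobino's symmetric decomposition~\cite{Iar}, and Proposition~\ref{prop:tangent} is a filtered form of the tangent space formula for catalecticant loci~\cite{IK}.

\subsection*{Notation for the numerical invariants}

\begin{center}
\begin{tabular}{l c}
invariant & symbol\\
\toprule
embedding dimension and number of equations & $r$, \ $p=r+c$\\
codimension of a family of germs & $\delta$\\
Hilbert function of an inverse system $W$ & $h$, \ $\lambda=\sum_{i\geq3}h_i$\\
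Hilbert function of the module generated by $F\in W$ & $g$, \ $\gamma=\sum_{i\geq3}g_i$, \ $\rho=g_2+\gamma-1$\\
excess in the parameter count for $F$ & $\eps$
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Inverse systems and Hilbert functions}

Let $R=\CC[[x_1,\ldots,x_r]]$, with maximal ideal $\mm$, act on $S=\CC[y_1,\ldots,y_r]$ by differentiation, written $a\circ F$. The forms of degree $i$ are denoted by $R_i$ and $S_i$. The \emph{inverse system} $I^\perp\subset S$ of an ideal $I$ consists of the polynomials killed by $I$. Ideals of colength $\ell$ correspond in this way to $\ell$-dimensional submodules $W\subset S$.

We write $W_{\leq i}=W\cap S_{\leq i}$ and let $W_i\subset S_i$ be the space of leading forms of degree $i$. The numbers $h_i=\dim W_i$ form the Hilbert function of $R/I$.

By Macaulay's theorem~\cite[\S4.2]{BH}, if $U\subset R_i$ has codimension $h$, then $R_1U$ has codimension at most $h\mac{i}$. We need the following values. We have $h\mac{i}=h$ for $h\leq i$, and $h\mac{4}\leq h+1$ for $h\leq 8$. Moreover
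\[
h\mac{2}=4,5,7,10\ \text{ for }h=3,4,5,6,\qquad h\mac{3}=5,6,7,9\ \text{ for }h=4,5,6,7.
\]

\subsection{Jets}\label{ssec:jets}

Jets are taken modulo a sufficiently high power of the maximal ideal. The locus $\Sigma_\ell$ is closed, and its codimension does not depend on this power.

Let $Y$ be a component of $\Sigma_\ell$ whose general germ has corank $r$. After linear changes of coordinates, $Y$ meets the open set where $x_1,\ldots,x_r$ and the last $n-r$ components of $f$ are coordinates. Restrict the other components of $f$ to the zero set of these $n-r$ components. This defines a submersion from the open set onto the space $\JJ$ of jets of tuples in $\mm^{\oplus p}$, where $p=r+c$. It preserves the local algebra.

We may therefore regard $Y$ as a subvariety of $\JJ$ of the same codimension $\delta$, consisting of tuples with entries in $\mm^2$. In particular
\begin{equation}\label{eq:corank}
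\delta\geq r(r+c).
\end{equation}

\subsection{Quadrics in five variables}

We use the following case of the Eisenbud--Green--Harris conjecture.

\begin{theorem}[\cite{GH}]\label{thm:egh}
A homogeneous ideal of $\CC[x_1,\ldots,x_5]$ which contains a regular sequence of five quadrics has the Hilbert function of a monomial ideal containing $x_1^2,\ldots,x_5^2$.
\end{theorem}

We call a space $V$ of quadrics in five variables \emph{dominant} if its base scheme in $\PP^4$ is finite and the differentials of its members at a general point of $\CC^5$ span the cotangent space.

\begin{lemma}\label{lem:dominant}
Let $r=5$, $c\geq2$ and $\delta<6c+36$. Then the quadratic parts of a general $f\in Y$ span a dominant space $V$.
\end{lemma}

\begin{proof}
The image of $Y$ in the space of $p$-tuples of quadrics has codimension at most $\delta-5p\leq c+10$. The tuples vanishing on a line have codimension at least $3p-6>c+10$. So the base scheme $B$ of $V$ contains no line, and it meets every line in length at most two.

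A scheme of length five with no collinear subscheme of length four imposes independent conditions on quadrics~\cite[Lemma~34]{BGI}. The Hilbert scheme of five points in $\PP^4$ is irreducible of dimension $20$ by~\cite{CEVV}. As $5p-20>c+10$, the scheme $B$ has length at most four.

Four general members of $V$ meet in a scheme of length $16$. Its length at a point of $B$ is the Samuel multiplicity of the ideal of $B$. An ideal of colength $a\leq4$ has multiplicity at most $2^{a-1}$, so $B$ accounts for length at most $8$. Hence the rational map defined by $V$ has a four-dimensional image, which gives the claim.
\end{proof}

\section{From general projections to jets}\label{sec:projections}

\begin{proposition}\label{prop:projection}
Suppose that a fibre of a general projection $X\to\PP^{n+c}$ has lengths $\ell_1,\ldots,\ell_k$ at its points. Then $\sum_i(\sigma(\ell_i)+c)\leq n+c$.
\end{proposition}

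\begin{proof}
A fibre is a finite scheme $X\cap\Pi$, where $\Pi$ is a linear space of codimension $n+c$ containing the centre $\Lambda$ as a hyperplane. Consider all $(\Pi,z_1,\ldots,z_k)$ such that $X\cap \Pi$ is finite with support $\{z_1,\ldots,z_k\}$. Divide them into finitely many smooth irreducible families $T$ with constant local lengths.

A general $\Lambda$ sees only those $T$ for which the hyperplanes in the spaces $\Pi_t$, $t\in T$, are dense in the Grassmannian of centres. Fix such a $T$. By generic smoothness, at a general pair $\Lambda\subset\Pi=\Pi_{0}$ the map
\begin{equation}\label{eq:onto}
T_{0}T\longrightarrow H^0(\Pi,N_\Pi)\longrightarrow H^0(\Lambda,N_\Pi|_\Lambda)
\end{equation}
is onto. Here $N_\Pi=\mathcal O_\Pi(1)^{n+c}$ is the normal bundle.

Fix $i$ and write $\ell=\ell_i$. Take analytic coordinates $x$ on $X$ centred at the moving point $z_i(t)$. The equations of $\Pi_t$ become a tuple $f(x,t)$ which has length $\ell$ at $x=0$ for every $t$. By semicontinuity it has no other zeros nearby. So $\CC\{x,t\}/(f)$ is free of rank $\ell$ over $\CC\{t\}$, and the $x_a$ are nilpotent in it.

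Let $\theta(x)$ be a polynomial map to the parameter space with $\theta(0)$ small. The parameters $t-\theta(x)$ and $t-\theta(0)$ agree modulo nilpotents, so both have multiplicity $\ell$. Therefore $f(x,\theta(x))\in\Sigma_\ell$. We also stay in $\Sigma_\ell$ if we change the coordinates $x$, fixing the origin, or multiply $f$ by an invertible matrix of functions.

Let $A_i$ be the local ring of $X\cap \Pi$ at $z_i$, with maximal ideal $\mathfrak n$. Differentiating the three operations above shows that the submodule
\[
\textstyle\sum_a A_i\,\partial f/\partial t_a+\sum_a\mathfrak n\,\partial f/\partial x_a\ \subset\ \mathfrak n^{\oplus(n+c)}
\]
has colength at least $\sigma(\ell)$. Add to it the $n$ vectors $\partial f/\partial x_a$, and let $Q_i$ be the quotient of $A_i^{n+c}$ by the resulting submodule. Then $\dim Q_i\geq\sigma(\ell_i)+c$.

The module $Q=\bigoplus Q_i$ is a quotient of $N_\Pi$, and the sections coming from $T_0T$ vanish in it. We finish as in~\cite{Mather,BE}. On the affine space $\Pi\setminus\Lambda$, a section of $N_\Pi$ is a tuple of polynomials of degree at most one, and restriction to $\Lambda$ takes its linear part. By~\eqref{eq:onto}, every tuple of linear forms has the same image in $Q$ as some constant tuple. So the image of the constants is a submodule, and hence equals $Q$. Thus $\dim Q\leq n+c$.
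\end{proof}

\section{The dimension of families of Gorenstein algebras}\label{sec:gorenstein}

\subsection{The tangent space estimate}

Let $F\in S$ have degree $s\geq3$ and let $g$ be the Hilbert function of $R\circ F$. Let $\rho_{ij}=\rho_{ji}$ be the rank of the pairing
\[
\mm^i\times\mm^j\to\CC,\qquad(a,a')\mapsto(aa'\circ F)(0).
\]
It is the dimension of the image of $\mm^i\circ F$ in $S/S_{<j}$. Thus $\rho_{0j}=\sum_{i\geq j}g_i$ and $\rho_{1j}=\rho_{0j}-1$ for $j\leq s$. In particular $\rho=\rho_{12}$.

The left kernel of the pairing is $\{a\in\mm^i:\deg(a\circ F)<j\}$. Let $U_{ij}\subset R_i$ be its image in $\mm^i/\mm^{i+1}$. It has codimension $e_{ij}=\rho_{ij}-\rho_{i+1,j}$, and
\begin{equation}\label{eq:inclusions}
U_{ij}\subset U_{i,j+1},\qquad R_1U_{ij}\subset U_{i+1,j-1}.
\end{equation}
Put $\eta_{2i}=e_{ii}$, $\eta_{2i+1}=e_{i,i+1}$ and $b=\eta_3$. Telescoping, \eqref{eq:inclusions} and Macaulay's theorem give
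\begin{equation}\label{eq:eta}
\rho=\sum_{k=3}^s\eta_k=\sum_{k=3}^se_{k-1,1},\qquad \eta_{2i+1}\leq\eta_{2i},\qquad\eta_{2i+2}\leq\eta_{2i+1}\mac{i}.
\end{equation}
The ring $\bar R=R/(U_{12})$ has $b$ variables. Let $t_k$ be the codimension in $\bar R_k$ of the image of $\sum_{i+j=k}U_{ij}U_{ji}$, and put
\[
\eps=\sum_{k=3}^s(t_k-b\eta_k).
\]
For $s=2$ we put $\rho=\eps=0$.

\begin{proposition}\label{prop:tangent}
Consider an irreducible family of polynomials of degree $s$ with constant ranks $\rho_{ij}$, and a general member $F$.
\begin{enumerate}
\item If a tangent vector at $F$ has degree $i+j$, then its leading form is killed by $U_{ij}U_{ji}$.
\item The family has dimension at most $\dim S_{\leq2}+r\rho+\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
A tangent vector to a family of pairings of constant rank vanishes on the product of the left and the right kernel. This gives the first claim.

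For $k\geq3$, the products of degree $k$ include $U_{12}U_{k-1,1}$. This space has codimension $(r-b)e_{k-1,1}$ in $U_{12}R_{k-1}$, because $U_{k-1,1}\supset U_{12}R_{k-2}$. So the leading forms of tangent vectors of degree $k$ span at most $(r-b)e_{k-1,1}+t_k$ dimensions. Sum over $k$ and use~\eqref{eq:eta}.
\end{proof}

\subsection{Bounding the excess}

We call $F$ \emph{thin} if $b\leq2$ or $\eta_4\leq2$, and \emph{thick} otherwise. A thick $F$ has $\rho\geq b+3\geq 6$.

\begin{proposition}\label{prop:excess}
If $F$ is thin, then $\eps\leq\binom b3$ and $b\leq\max\{2,g_2\}$. If $F$ is thick, then the following hold.
\begin{enumerate}
\item If $b=3$, then $\eps\leq\rho-4$. If moreover $\rho\leq8$, then $\eps\leq2$.
\item If $b=4$ and $\rho\leq19$, then $\eps\leq2\rho-8$ and $\eps\leq\rho+4$.
\item Suppose that $b=r=5$ and $\rho\leq18$, and that the quadratic parts of the elements of $\mm^2$ killing $F$ contain a dominant space $V$. Then $\eps\leq2\rho-2$.
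\end{enumerate}
\end{proposition}

\begin{proof}
We have $t_3\leq\binom{b+2}3=b^2+\binom b3$. Let $k\geq4$ and $i=\lfloor k/2\rfloor$. Let $U\subset\bar R_i$ be the image of $U_{i,k-i}$. It has codimension $\eta_k$, and $t_k$ is at most the codimension of $U^2\bar R_{k-2i}$.

The latter codimension can only grow when we replace $U$ by its lexicographic generic initial space. That space is spanned by monomials and is Borel-fixed~\cite[\S15.9]{Eis}. Set the last variable equal to $1$, and let $\ida$ be the ideal in $b-1$ variables generated by these monomials. Exactly $\eta_k$ monomials of degree at most $i$ lie outside $\ida$, and
\[
t_k\leq\#\{\text{monomials of degree at most $k$ outside }\ida^2\}.
\]
If $\eta_k\leq2$, then $\ida$ is a complete intersection of colength $\eta_k$, so $t_k\leq b\eta_k$. In general, writing a monomial as a square times a squarefree monomial gives $t_k\leq2^{b-1}\eta_k$.

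These two bounds give $\eps\leq\binom b3$ for thin $F$, because $\eta_4\leq2$ forces $\eta_k\leq2$ for all $k\geq4$. In that case Macaulay's theorem also gives $e_{k-1,1}\leq\eta_k$ for $k\geq4$. By~\eqref{eq:eta} we then get $b\leq e_{21}=g_2$.

Let $F$ be thick with $b=3$. A nonzero $U$ satisfies $\dim U^2\geq2\dim U-1$, so $t_4\leq3\eta_4+1$. Hence $\eps$ is at most $2$ plus the sum of those $\eta_k$ with $k\geq5$ and $\eta_k\geq3$. This proves~1.

Let $b=4$ and $\rho\leq19$. From~\eqref{eq:eta} we get
\[
\eta_5\leq7,\qquad\eta_6\leq5,\qquad\eta_7\leq4,\qquad\eta_8\leq3,\qquad\eta_9\leq2.
\]
The table lists all Borel-fixed $\ida$ in variables $w>x>y$ which can occur with $3\leq\eta_k\leq7$. The entry $\tau$ bounds the number of monomials of degree at most $k$ outside $\ida^2$. The entry $\tau'$ bounds the number of monomials of degree less than $k$ outside $\ida$.
\begin{center}\small
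\begin{tabular}{l l c c}
$\ida$ & $\eta_k$ & $\tau$ & $\tau'$\\
\toprule
$(w,x)$ & $3$ for $k\leq5$; \ $4$ for $k=6,7$ & $3k+1$ & $k$\\
$(w,x^2,xy)$ & $4$ for $k\leq5$; \ $5$ for $k=6$ & $3k+5$ & $k+1$\\
$(w,x^2)$ & $5$ for $k\leq5$ & $6k-3$ & $2k-1$\\
$(w,x)(w,x,y)$ & $5$ for $k\leq5$ & $3k+11$ & $k+2$\\
$(w)$ & $6$ for $k\leq5$ & $(k+1)^2$ & $k(k+1)/2$\\
$(w^2,wx,wy,x^2)$ & $6$ for $k\leq5$ & $6k+2$ & $2k$\\
$(w,x)^2$ & $7$ for $k\leq5$ & $10k-10$ & $3k-2$\\
$w(w,x,y)$ & $7$ for $k\leq5$ & $(k+1)^2+4$ & $k(k+1)/2+1$\\
\midrule
$(w,x,y^3)$, \ $(w,x^2,xy,y^2)$ & $3$ & $12$, \ $13$ & $3$\\
$(w,x^2,xy,y^3)$, \ $(w,x,y)^2$ & $4$ & $17$, \ $20$ & $4$\\
$(w,x^2,xy^2,y^3)$, \ $(w,x)(w,x,y)+(y^3)$ & $5$ & $21$, \ $24$ & $5$
\end{tabular}
\end{center}
For $\eta_4\geq8$ we use $\tau\leq35$ and $\tau'\leq20$, with $\tau'\leq16$ if $\ida\neq0$.

We read off $t_k\leq6\eta_k-4$ for $k=3,4$ and $t_k\leq6\eta_k$ for $k\geq5$. So $\eps\leq2\rho-8$. Using $\eta_5\leq\eta_4$, we also read off
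\[
t_4+t_5\leq5(\eta_4+\eta_5)+2,\qquad t_7\leq5\eta_7+2,
\]
and $t_k\leq5\eta_k$ for all other $k$. So $\eps\leq\rho+4$, which proves~2.

In case~3 we have $VR_{i-2}\subset U$. Since $V$ is dominant, its lexicographic generic initial space contains $x_1R_1$. So $x_1\in\ida$, and $t_k\leq\tau+\tau'$, computed in the other three variables. Now~\eqref{eq:eta} gives $\eta_5\leq6$, $\eta_6\leq5$, $\eta_7\leq3$ and $\eta_8\leq2$. We obtain
\[
t_3\leq7\eta_3,\qquad t_4\leq7\eta_4-4,\qquad t_k\leq7\eta_k\ \text{ for }k\geq6.
\]
It remains to show $t_5\leq7\eta_5+2$. For $\eta_5\leq5$ this follows from the table. If $\eta_5=6$, then $e_{32}\leq\rho_{32}=\rho-\eta_3-\eta_4\leq7$. The space $V$ contains a regular sequence $q_1,\ldots,q_4$, and $\sum q_aU_{32}$ has codimension at most $16+4e_{32}\leq44$ in $R_5$. This proves~3.
\end{proof}

\section{The locus $\Sigma_\ell$ has the expected codimension below $\nu(c)$}\label{sec:codim}

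\subsection{The main inequality}

Let $Y\subset\JJ$ be irreducible of codimension $\delta$. Suppose that it consists of tuples $f$ with entries in $\mm^2$ and with $\dim R/(f)\geq\ell$, where $\ell>r+1$. For a general $f$, let $s\geq2$ be the least degree with $\dim(f)^\perp_{\leq s}\geq\ell$. Choose an $\ell$-dimensional space $W=W(f)$ with
\[
(f)^\perp_{\leq s-1}\subset W\subset(f)^\perp_{\leq s},
\]
depending regularly on $f$ in an open subset of $Y$. It is a submodule containing $S_{\leq1}$. Let $h$ be its Hilbert function.

Let $F$ be a general element of $W$, with invariants as in \S\ref{sec:gorenstein}. We have $1\leq g_i\leq h_i$ for $i\leq s$, and $\rho\leq\ell-r-2$.

\begin{lemma}\label{lem:general}
Let $3\leq k\leq s$.
\begin{enumerate}
\item If $h_k\geq2$, then $\gamma\geq2k-5$ and $\rho\geq2k-4$.
\item If $g_{k-1}=1$, then $W_k\subset z^{k-1}S_1$ for a linear form $z$ determined by $F$.
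\end{enumerate}
\end{lemma}

\begin{proof}
If $h_k\geq2$, then some element of $W$ of degree $k$ has a leading form which is not a power of a linear form. The module it generates has Hilbert function at least two in degrees $1,\ldots,k-1$. The ranks $\rho_{03}=\gamma$ and $\rho_{02}=\rho+1$ are maximal at a general element of $W$. This gives~1.

If $g_{k-1}=1$, then $\rho_{1,k-1}=s-k+1$ by Macaulay's theorem, while $\rho_{2,k-1}\geq s-k$. So $U_{1,k-1}$ contains the hyperplane $z^\perp$ for some $z$. Apply Proposition~\ref{prop:tangent} to an open subset of $W$. It shows that $(z^\perp)^2R_{k-2}$ kills $W_k$, which gives~2.
\end{proof}

For $2\leq i\leq s$ put
\[
P_i=\{G\in S_{\leq i}:\mm\circ G\subset W\},\qquad\mu_i=\dim P_i/W_{\leq i},\qquad d_i=\min\{\mu_i,p\}-r.
\]
For $i<s$, the map $G\mapsto f\circ G$ embeds $P_i/W_{\leq i}$ in $\CC^p$, so $\mu_i\leq p$. We have $\mu_2=\binom{r+1}2-h_2$. Macaulay's theorem gives $\mu_i-\mu_{i-1}\leq h_{i-1}\mac{i-1}-h_i$. Therefore
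\begin{equation}\label{eq:d}
d_i\leq c\quad\text{and}\quad d_i\leq K_i-h_i,\qquad\text{where }K_i=\binom r2+\sum_{k=2}^{i-1}\bigl(h_k\mac{k}-h_k\bigr).
\end{equation}

\begin{proposition}\label{prop:main}
We have $\delta\geq c(\ell-1)+\Phi$, where
\[
\Phi=\binom{r+1}2-\eps+\sum_{i=2}^s\varphi_i,\qquad\varphi_i=h_i-(h_i-g_i)d_i.
\]
The inequality remains true after either of the following substitutions.
\begin{enumerate}
\item[(a)] If $g_2=1$ and $h_3\geq2$, replace $g_2$ by $2$.
\item[(b)] If $r=5$, $s=3$, $g_2=2$ and $h_3\geq3$, replace $g_2$ by $3$ and $\eps$ by $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(f,F)$ form a family of dimension $\dim\JJ-\delta+\ell$. We shrink it so that all the invariants are constant, and we count it starting from $F$.

By Proposition~\ref{prop:tangent}, the polynomial $F$ depends on at most $\dim S_{\leq2}+r\rho+\eps$ parameters. Given $F$ and $W_{\leq i-1}$, the space $W_{\leq i}$ lies between $W_{\leq i-1}+(R\circ F)_{\leq i}$ and $P_i$. So it varies in a Grassmannian of dimension $(h_i-g_i)\mu_i$. Finally $f$ kills $W$, which amounts to $p(\ell-1)$ linear conditions.

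If $\mu_s>p$, we omit the last Grassmannian and only ask that $f$ kill $W_{\leq s-1}+R\circ F$. This loses $(h_s-g_s)p$ conditions. In both cases
\[
\ell-\delta\leq\dim S_{\leq2}+r\rho+\eps+\sum_{i=2}^s(h_i-g_i)(d_i+r)-p(\ell-1).
\]
Since $\sum_{i\geq2}h_i=\ell-1-r$ and $\sum_{i\geq2}g_i=\rho+1$, this is the stated inequality.

In case~(a), Lemma~\ref{lem:general} gives $W_3\subset z^2S_1$. So $W_2$ contains, besides $z^2$, a quadric from $\PP(zS_1/z^2)=\PP^{r-2}$. Hence $W_2$ depends on at most $r+(h_2-2)\mu_2$ parameters. This is the count above with $g_2$ and $\rho$ increased by one.

In case~(b), the leading form of $F$ is a cubic in two linear forms $y,z$, and $\eps\leq0$. By Proposition~\ref{prop:tangent} we have $W_3\subset\langle y,z\rangle^2S_1$. By Macaulay's theorem the derivatives of $W_3$ span at least three dimensions, and they lie in the nine-dimensional space $\langle y,z\rangle S_1$. So $W_2$ contains a third quadric which varies in a $\PP^6$. Hence $W_2$ depends on at most $r+1+(h_2-3)\mu_2$ parameters.
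\end{proof}

From now on we make these substitutions whenever they apply, and increase $\rho$ accordingly. We record four consequences. From~\eqref{eq:d}, for $r\geq3$,
\begin{equation}\label{eq:phiK}
\varphi_i\geq K_i-\lfloor K_i^2/4\rfloor,\quad\text{which is }1,\,0,\,-1,\,-3,\,-5,\,-8\text{ for }K_i=3,\ldots,8.
\end{equation}
Using only $d_i\leq c$, we get
\begin{equation}\label{eq:phic}
\sum_{i\geq3}\varphi_i\geq c\gamma-(c-1)\lambda
\end{equation}
and
\begin{equation}\label{eq:crude}
\delta\geq\ell-1+\binom r2+c(r+1)+c\rho-\eps.
\end{equation}
Finally, with $D=\binom r2-h_2$,
\begin{equation}\label{eq:short}
\Phi\geq(r^2-h_2D)+(g_2-1)D-\eps+\sum_{i\geq3}\varphi_i.
\end{equation}

\subsection{A minimal counterexample}\label{ssec:minimal}

Let $c\geq2$ and suppose that Theorem~\ref{thm:jets} fails. Take the least $\ell$ for which it fails, and a component $Y$ of $\Sigma_\ell$ with
\begin{equation}\label{eq:assume}
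\delta<c(\ell-1),\qquad\delta<\nu(c).
\end{equation}
We view $Y$ in $\JJ$ as in \S\ref{ssec:jets}. The function $\sigma$ is nondecreasing, so minimality gives $c(\ell-2)\leq\delta$. Hence $\ell$ is bounded as follows.
\begin{equation}\label{eq:lengths}
\begin{array}{c|cccccccc}
c&2&3&4&5&6&7&8&\geq9\\\hline
\ell\leq&25&19&16&15&13&13&12&11
\end{array}
\end{equation}
By~\eqref{eq:corank} we have $\ell>r+1$, so Proposition~\ref{prop:main} applies and gives $\Phi<0$.

For $r\leq2$ the modules $W$ form a family of dimension at most $r(\ell-1)$, because the Hilbert scheme of $\ell$ points of $\CC^r$ has dimension $r\ell$ by~\cite{Fog}. This gives $\delta\geq c(\ell-1)$. So $r\geq3$. For $r\leq5$ we always have $r^2-h_2D\geq0$, so~\eqref{eq:short} shows that $s\geq3$ in that range.

\begin{lemma}\label{lem:criterion}
Suppose that $\ell\geq12$ and $r\leq5$. Then $c\rho-\eps$ is smaller than the entry in the following table.
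\[
\begin{array}{c|ccc}
&r=3&r=4&r=5\\\hline
c=2&13&8&2\\
c\geq3&5c+6&4c+3&3c-1
\end{array}
\]
\end{lemma}

\begin{proof}
Otherwise~\eqref{eq:crude} gives $\delta\geq\ell+23$ for $c=2$, and $\delta\geq\ell+9c+8$ for $3\leq c\leq8$. For $c=2,3,4,5$ the first inequality in~\eqref{eq:assume} then gives $\ell\geq26,20,17,15$ respectively. For $c\leq4$ this contradicts~\eqref{eq:lengths}. For $5\leq c\leq8$ we get $\delta\geq6c+36=\nu(c)$.
\end{proof}

\subsection{Embedding dimensions three and four}

\begin{proposition}\label{prop:three}
The minimal counterexample does not have $r=3$.
\end{proposition}

\begin{proof}
If $\rho\geq8$, then $\ell\geq13$. Proposition~\ref{prop:excess} then gives $c\rho-\eps\geq\min\{8c-2,\,9c-5\}$, contrary to Lemma~\ref{lem:criterion}. So $\rho\leq7$. Hence $\eps\leq2$, and $h_6\leq1$ by Lemma~\ref{lem:general}. Note that $\varphi_i=1$ whenever $h_i=1$.

If $h_2\leq2$, then all $K_i$ equal $3$, and $\Phi>0$ by~\eqref{eq:phiK}. If $h_2\geq3$, then $d_2\leq0$, so $\Phi\geq4+h_2+\sum_{i\geq3}\varphi_i$. We bound the last sum from below.
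\begin{itemize}
\item Let $h_2\in\{3,4\}$. Then $K_3=4$, $K_4\leq5$ and $K_5\leq6$, so the sum is at least $-4$.
\item Let $h_2=5$. If $h_5\leq1$, then $K_3=5$ and $K_4\leq7$ give the bound $-6$. If $h_5\geq2$, then $\gamma\geq5$ and $\lambda=\ell-9\geq6$. Now~\eqref{eq:phic} and~\eqref{eq:lengths} give the bound $-6$.
\item Let $h_2=6$. If $h_4\leq1$, then $K_3=7$ gives the bound $-5$. If $h_4\geq2$, then $\gamma\geq3$ and $\lambda=\ell-10\geq4$. Now~\eqref{eq:phic} and~\eqref{eq:lengths} give the bound $-9$.
\end{itemize}
In every case $\Phi\geq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
The minimal counterexample does not have $r=4$.
\end{proposition}

\begin{proof}
We have $\rho\leq\ell-6\leq19$. If $\rho\geq7$, then $\eps\leq2\rho-8$, so $c\rho-\eps\geq7c-6$. If $\rho=6$ and $b\leq3$, then $c\rho-\eps\geq6c-2$. Both contradict Lemma~\ref{lem:criterion}.

So either $\rho\leq5$, or $\rho=6$ and $b=4$. In both cases $F$ is thin. In the second case $g_2\geq4$, so $\gamma\leq3$. Lemma~\ref{lem:general} gives $h_5\leq1$. Hence
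\[
\Phi\geq10+(\varphi_2-\eps)+\varphi_3+\varphi_4,
\]
where $\varphi_4=0$ if $s=3$. We have $d_2\leq6-h_2$ and $\eps\leq\binom{\min(g_2,4)}3$. It follows that $\varphi_2-\eps\geq0$, unless $g_2=1$ and $h_2\leq4$. In the exceptional case $h_3=1$ by substitution~(a), and $\varphi_2-\eps\geq-3$, so $\Phi>0$. We may therefore assume that $\varphi_2-\eps\geq0$.

\emph{Case $h_2\leq4$.} Here $K_3\leq7$ and $K_4\leq8$, so $\varphi_3\geq-5$ and $\varphi_4\geq-8$. If $g_3\geq2$, then~\eqref{eq:d} gives $\varphi_3\geq-2$, and $\Phi\geq0$. Let $g_3=1$. It suffices to show that $\varphi_4\geq-5$. This follows from~\eqref{eq:d} if $h_3\leq3$ or $h_4\leq2$.

Otherwise $h_2\geq3$, and Lemma~\ref{lem:general} gives $s\geq5$ and $h_4\leq4$. So $\ell\geq13+h_4$. By~\eqref{eq:lengths}, either $h_4=3$ and $c\leq4$, or $h_4=4$ and $c\leq3$. Both give $\varphi_4\geq-5$.

\emph{Case $h_2\geq5$, $\gamma\geq3$.} Here $3\leq\lambda\leq\ell-10$. By~\eqref{eq:phic} and~\eqref{eq:lengths},
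\[
\Phi\geq10+3c-(c-1)(\ell-10)>0.
\]

\emph{Case $h_2\geq5$, $\gamma\leq2$.} Here $h_4\leq1$. If $h_2=5$, then $K_3=8$ and $\Phi\geq2$. If $h_2\geq6$, then $\varphi_2-\eps\geq h_2-4$ and $h_3\leq\ell-5-h_2$. So
\[
\Phi\geq6+c+ch_2-(c-1)(\ell-5).
\]
By~\eqref{eq:lengths} the right-hand side is nonnegative, except for $(c,h_2,\ell)=(3,6,19)$, where it is $-1$. This value can only be attained for $h_3=8$. But then $d_3\leq2$, so $\varphi_3\geq-6$ and $\Phi>0$.
\end{proof}

\subsection{The remaining embedding dimensions}

\begin{proposition}\label{prop:eleven}
The minimal counterexample has $r=5$ and $\ell\geq12$.
\end{proposition}

\begin{proof}
We know that $r\geq5$. If $r\geq6$, then $6c+36\leq\delta<\nu(c)$, which forces $c\geq12$ and $\ell\leq11$. So it suffices to exclude $\ell\leq11$.

In that case $h_2+\lambda\leq5$. We claim that $\Phi\geq r^2-h_2D$. For $s=2$ this is~\eqref{eq:short}. For $s\geq3$ the polynomial $F$ is thin, $g_2\leq4$ and $D\geq6$. Hence $\eps\leq D\max\{g_2-2,0\}$, and the claim follows if $h_3=1$. Otherwise $h_3=2$, $h_4\leq1$, $h_2\leq3$ and $g_2\geq2$. Then $d_3\leq D+2$, so $\varphi_3\geq-D$, and the claim follows again.

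For $r+h_2\leq10$, the number $r^2-h_2D$ is negative only for $(r,h_2)=(6,4)$ and $(7,3)$. There it equals $-8$ and $-5$. In both cases $\ell=11$, so $\delta\geq10c-8$. Also $\delta\geq6c+36$ by~\eqref{eq:corank}. This contradicts~\eqref{eq:assume}.
\end{proof}

\begin{proposition}\label{prop:concise}
The minimal counterexample has $s=3$, $b=5$ and $c\leq4$.
\end{proposition}

\begin{proof}
We compare Proposition~\ref{prop:excess} with Lemma~\ref{lem:criterion}. Note that $\rho\leq18$ and $c\leq8$, so Lemma~\ref{lem:dominant} applies. Each of the following lower bounds for $c\rho-\eps$ contradicts Lemma~\ref{lem:criterion}.
\begin{center}
\begin{tabular}{l c}
case & lower bound\\
\toprule
$F$ thick, $b\leq4$ & $6c-4$\\
$F$ thick, $b=5$ & $8c-14$\\
$F$ thin, $b\leq3$, $\rho\geq3$ (this includes substitution~(b)) & $3c-1$\\
$F$ thin, $b=4$ & $4c-4$\\
$F$ thin, $b=5$, $\rho\geq6$ & $6c-10$\\
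$b=\rho=5$, $c\geq5$ & $5c-10$
\end{tabular}
\end{center}
If $b=\rho$, then $\rho_{22}=0$, so $s=3$.

It remains to exclude $\rho\leq2$. Then $\eps\leq0$. If $h_3=1$, then~\eqref{eq:short} gives $\Phi>0$. Otherwise $s=3$ and $g_2=h_3=2$, so
\[
\Phi\geq(h_2-5)^2+12-h_2-c\geq7-c.
\]
For $c=8$ we have $\ell=12$, hence $h_2=4$ and $\Phi\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
Let $c\geq2$. We must exclude the case left by Proposition~\ref{prop:concise}. Let $\mathcal P$ be the variety of all pairs $(f,F)$ with $f\circ F=0$, where $F\in S_{\leq3}$ and its cubic part $F_3$ has five independent derivatives. Since $\dim R\circ F=12$, this is a vector bundle over an open subset of $S_{\leq3}$, of total dimension $56+\dim\JJ-11p$. For a fixed $F$, the quadratic parts of $f$ are arbitrary elements of the ten-dimensional space of quadrics killing $F_3$.

If our family of pairs has codimension $u$ in $\mathcal P$, then
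\begin{equation}\label{eq:P}
\delta=\ell+11c-1+u.
\end{equation}
By~\eqref{eq:assume} and~\eqref{eq:lengths}, we have $u\leq1$ for $c=2$, $u\leq2$ for $c=3$, and $u=0$ for $c=4$.

The quadratic parts of $f$ are linearly dependent in codimension $6-c>u$. Next consider the locus where they have a common zero $[z]$. If $z^2$ is not a derivative of $F_3$, this imposes $p$ linear conditions, which leaves codimension at least $p-4\geq3$. The cubics with a nonzero square among their derivatives form a family of dimension at most $4+5+20=29$, so they have codimension at least $6$. Thus, for our general $f$, the quadratic parts are independent and have no common zero.

It follows that $h_2=10-c$. By Theorem~\ref{thm:egh}, the number $h_3$ is at most the number of triangles in some graph with five vertices and $10-c$ edges. So $h_3\leq5,4,4$ and $\ell\leq19,17,16$ for $c=2,3,4$ respectively. Now~\eqref{eq:P} gives $\delta\geq c(\ell-1)$, unless $c=4$, $\ell=16$ and $u=0$.

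In this last case our family is dense in $\mathcal P$, so every $f$ occurring in $\mathcal P$ has length at least $16$. But the tuple
\[
f=(x_1^2,\ldots,x_5^2,\ x_1x_4,\ x_1x_5,\ x_2x_4,\ x_2x_5)
\]
kills $F=y_3(y_1y_2+y_4y_5)$ and has length $14$. This finishes the case $c\geq2$.

Let $c=1$, and let $Y$ be a component of $\Sigma_\ell$ with $\delta\leq29$. By~\eqref{eq:corank} we have $r\leq4$. As in \S\ref{ssec:minimal}, we may assume that $r\geq3$ and $\ell>r+1$. Apply~\eqref{eq:crude} with $\min\{\ell,25\}$ in place of $\ell$. By Proposition~\ref{prop:excess} we have $\eps\leq\rho$ for $r=3$ and $\eps\leq\rho+4$ for $r=4$. So $\delta\geq\min\{\ell,25\}+6$. Since $\delta\leq29$, this gives $\delta\geq\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci} and of the first part of Theorem~\ref{thm:main}]
Consider a fibre of length at least $\ell$, with local lengths $\ell_i$. If $\sigma(\ell_i)\geq\nu(c)$ for some $i$, then Proposition~\ref{prop:projection} gives $n\geq\nu(c)$. Otherwise it gives $c\sum\ell_i\leq n+c$, by Theorem~\ref{thm:jets}. So $M_\ell\neq\emptyset$ implies that $n\geq\min\{(\ell-1)c,\nu(c)\}$.

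If the closed set $M_\ell$ has dimension $e$, then it meets a general linear space of codimension $e$. The preimage of that space is a general linear section of $X$, smooth of dimension $n-e$, and $\pi$ restricts to a general projection of it. Apply the previous paragraph to this section. Finally, $9c\leq\nu(c)$ for every $c$.
\end{proof}

\subsection{Examples showing sharpness}

The following example proves the second part of Theorem~\ref{thm:main}. For $c\leq11$ it is an instance of Lazarsfeld's construction.

\begin{example}\label{ex:sharp}
Let $c\geq2$, $n=\nu(c)$, $p=6+c$ and $q=\min\{p,17\}$. Among $2$-jets of germs $(\CC^6,0)\to(\CC^p,0)$, let $Z$ be the locus where the linear parts vanish and the quadratic parts span exactly $q$ dimensions. It is smooth, of codimension
\[
6p+(p-q)(21-q)=n.
\]
Choose a tuple of quadrics $f_0\in Z$ whose span contains $x_1^2,\ldots,x_6^2$. Its six partial derivatives are independent in the normal space to $Z$. Complete them to a basis by tuples $f_1,\ldots,f_{n-6}$ of degree at most two, and put
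\[
\Psi(x,v)=\Bigl(f_0(x)+\sum_av_af_a(x),\ v\Bigr)\colon\ \CC^n\to\CC^{n+c}.
\]
The $2$-jet in $x$ of the first block of $\Psi$ is transversal to $Z$ at the origin. For a map close to $\Psi$, we may use its last $n-6$ components as the coordinates $v$. Transversality then gives a point where the local algebra is defined by a tuple with $2$-jet in $Z$.

The map $\Psi$ has degree at most three. So such a point exists for a Euclidean open set of tuples of $n+c+1$ cubics on $\PP^n$. The resulting lower bound on the length of a fibre is a constructible condition, so it holds for a general projection of the third Veronese embedding.

Counting modulo $\mm^3$ and modulo $\mm^4$ shows that the local algebra has length at least $\max\{28-q,\ 84-7p\}$. This exceeds $n/c+1$ in every case.
\begin{center}
\begin{tabular}{l c c c c}
 & $c=2$ & $c=3$ & $4\leq c\leq11$ & $c\geq11$\\
\toprule
length at least & $28$ & $21$ & $22-c$ & $11$\\
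$n/c+1$ & $25$ & $19$ & $7+36/c$ & $11-8/c$
\end{tabular}
\end{center}
In particular, for $c\geq11$ the locus $M_{11}$ is nonempty, although its expected dimension is $-8$.
\end{example}

\end{document}
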